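# Measuring the photon indistinguishability of a spectrally diffusing emitter using scanned resonant excitation and photon correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon correlations under resonant excitation give access to the coherence time and spectral diffusion time of a solid-state emitter. Existing analyses, however, assume either a specific noise process or a clean separation between fast dephasing and slow diffusion. Here, we show that both assumptions can be dropped if the coincidences are accumulated while the laser is scanned across the line. At weak drive, the resulting $g^{(2)}(\tau)$, divided by $2T_1$ times the scan range, equals the Hong-Ou-Mandel indistinguishability of photons emitted a time $\tau$ apart, with a time resolution of one lifetime $T_1$. This holds for every stationary classical frequency noise, whatever its amplitude, speed or statistics. At saturation parameter $S$, we prove that the error is at most $3S+4e^{-\tau/2T_1}$. We also prove that frequency noise can never reduce the area of the saturated excitation line. The excess area bounds the loss of coherence, and it controls the error in an extension of the identity to arbitrary power. The measurement requires no interferometer and no detection of zero-phonon photons.

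## I. Introduction

The usefulness of a single-photon emitter depends on the indistinguishability $M(\tau)$ of two photons emitted a time $\tau$ apart. Hong-Ou-Mandel (HOM) interference measures it directly [1,2], but needs a delay line for each value of $\tau$. This is impractical at the microsecond to second delays where spectral diffusion often acts. Interferometric correlations [3] and spectral filtering [4] reach such delays, but they must resolve the zero-phonon line.

Fournier *et al.* [5] instead recorded the $g^{(2)}(\tau)$ of the phonon sideband under resonant excitation. For a B center in hexagonal boron nitride (hBN), they inferred $T_2\approx 2T_1$ from the Rabi oscillations, and a diffusion time of tens of microseconds from the bunching decay. Delteil *et al.* [6] then showed that, for slow diffusion, the bunching plateau gives the homogeneous linewidth independently of the mechanism. They also showed that the decay distinguishes an Ornstein-Uhlenbeck process from random jumps. Gérard *et al.* [7] extended the experiment to strong power broadening. These analyses assume that the noise is a white part plus a part much slower than $T_1$. Calculations without this separation treat specific Markov processes [8–11].

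Two older ideas are also close to the present work. Plakhotnik and Walser [12] correlated fast laser scans to obtain time-dependent linewidths. Barkai, Jung and Silbey [13] expressed weak-field counting fluctuations through a three-time dipole correlation function.

In this work, we show that integrating the coincidences over the laser frequency selects exactly the phase correlation that governs HOM interference. We then bound the effect of saturation, nonperturbatively and uniformly over all noise processes. To our knowledge, neither the identity nor the bounds have been reported. They replace the two model parameters of Ref. [5] by the function $M(\tau)$ itself, with a guaranteed systematic error. The work is entirely analytical.

## II. Methods

### A. Emitter model and indistinguishability

We consider a two-level emitter with decay rate $\Gamma=1/T_1$ and transition frequency $\omega_0+\dot\varphi(t)$. The phase $\varphi$ is any classical random process with stationary increments, whose paths are right-continuous with left limits. It need not be differentiable, Gaussian or Markovian. Pure dephasing, spectral jumps and correlated mixtures of them are all included.

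The noise is external: its law depends neither on the state of the emitter nor on the laser frequency. It may depend on the laser power, in which case $M$ refers to the noise present at that power. We write $\mathbb E$ for the noise average and define

$$K(u,\tau)=\mathbb E\cos\big[\varphi(\tau+u)-\varphi(\tau)-\varphi(u)+\varphi(0)\big].\tag{1}$$

An emitter excited instantaneously at time $t_0$ radiates the wavepacket $\psi_{t_0}(t)=\sqrt\Gamma\, e^{-\Gamma t/2-i\varphi(t_0+t)}$, $t>0$, up to the carrier and a global phase. The HOM indistinguishability is the mean squared overlap of two such wavepackets (see, e.g., Ref. [14]):

$$M(\tau)=\Gamma^2\!\int_0^\infty\!\!\!\int_0^\infty\! dt\,dt'\,e^{-\Gamma(t+t')}K(|t-t'|,\tau)=\Gamma\!\int_0^\infty\! du\,e^{-\Gamma u}K(u,\tau).\tag{2}$$

We also need the same quantity for a decay rate $\lambda\Gamma$, and its average over delays within one lifetime:

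$$M_\lambda(\tau)=\lambda\Gamma\!\int_0^\infty\! du\,e^{-\lambda\Gamma u}K(u,\tau),\qquad \bar M_\lambda(\tau)=\frac{\lambda\Gamma}{2}\!\int_{-\infty}^{\infty}\!dv\,e^{-\lambda\Gamma|v|}M_\lambda(\tau+v).\tag{3}$$

Both lie in $[0,1]$. We write $\bar M=\bar M_1$.

### B. Scanned resonant excitation of the emitter

The emitter is driven by a continuous laser of frequency $\omega_0+\omega$ and Rabi frequency $\Omega_R$. We set

$$S=2\Omega_R^2T_1^2,\qquad \kappa=\sqrt{1+S}.$$

These are the saturation parameter and power-broadening factor of a noiseless emitter. In derivations we take $\Gamma=1$.

Let $\theta(t)=\varphi(t)-\omega t$, $\partial=d/dt$ and $D=e^{-i\theta}\partial\, e^{i\theta}$. For a smooth phase, $D=\partial+i(\dot\varphi-\omega)$. Writing $\rho_{ee}=y/2$ and $\rho_{eg}=-i\Omega_R\sigma$, the Bloch equations for one noise trajectory are

$$(1+2D)\sigma=1-y,\tag{4a}$$

$$(1+\partial)y=S\,\mathrm{Re}\,\sigma.\tag{4b}$$

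They remain meaningful for a rough phase, because only $e^{i\theta}\sigma$ is differentiated.

From now on, $(y,\sigma)$ is the stationary solution, and $(y_g,\sigma_g)$ is the solution restarted from the ground state at $t=0$. The quantum regression theorem applies to each trajectory. For two detectors with overall efficiencies $\eta_1$ and $\eta_2$, the count rates and coincidence rate are therefore

$$C_j(\omega)=\frac{\eta_j\Gamma}{2}\,\mathbb E\,y,\qquad G(\tau,\omega)=\frac{\eta_1\eta_2\Gamma^2}{4}\,\mathbb E\,[y(0)\,y_g(\tau)].\tag{5}$$

The observable we propose is

$$R(\tau)=\pi\Gamma\,\frac{\int d\omega\,G(\tau,\omega)}{\int d\omega\,C_1(\omega)\int d\omega\,C_2(\omega)}=\frac{g^{(2)}_{\rm scan}(\tau)}{2T_1\,\Delta\nu_{\rm scan}}.\tag{6}$$

The last form applies when the laser is stepped uniformly over a range $\Delta\nu_{\rm scan}$ (in Hz) covering the whole line, with dwell times much longer than $\tau$ and $T_1$. The function $g^{(2)}_{\rm scan}$ is the total coincidence histogram, normalized by the product of the scan-averaged count rates. The efficiencies cancel.

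## III. Second-order photon correlations

### A. Weak drive

Our first result is that, for every noise process of Sec. II A, every $S>0$ and every $\tau\ge0$,

$$\boxed{\;\big|R(\tau)-\bar M(\tau)\big|\le 3S+4e^{-\tau/2T_1}.\;}\tag{7}$$

We derive the underlying identity here and bound the errors in the Supplementary Material. Define the retarded and advanced linear responses

$$f_\lambda(t)=\frac\lambda2\int_0^\infty\! du\,e^{-\lambda u/2}e^{i[\theta(t-u)-\theta(t)]},\qquad b_\lambda(t)=\frac\lambda2\int_0^\infty\! du\,e^{-\lambda u/2}e^{i[\theta(t+u)-\theta(t)]}.\tag{8}$$

To lowest order in $S$, Eqs. (4) give $\sigma=f_1$ and $y=S|f_1|^2$. Ordering the two integration times in $|f_\lambda|^2$ yields

$$|f_\lambda(t)|^2=\mathrm{Re}\!\int_0^\infty\! du\,e^{i\omega u}c_t(u),\qquad c_t(u)=\frac{\lambda^2}{2}e^{-\lambda u/2}\!\int_0^\infty\! dv\,e^{-\lambda v}e^{-i[\varphi(t-v)-\varphi(t-v-u)]}.\tag{9}$$

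The function $c_t$ does not depend on $\omega$. Plancherel's theorem thus gives, for each trajectory,

$$\int d\omega\,|f_\lambda(0)|^2|f_\lambda(\tau)|^2=\pi\,\mathrm{Re}\int_0^\infty du\,c_0(u)\,c_\tau^*(u).$$

The frequency integral has forced the two phase increments to have the same duration $u$, as they do in Eq. (1). Averaging over the noise, we obtain

$$\int d\omega\,\mathbb E\big[|f_\lambda(0)|^2|f_\lambda(\tau)|^2\big]=\frac{\pi\lambda^4}{4}\int_{\mathbb R_+^3}\! du\,dv\,dv'\,e^{-\lambda(u+v+v')}K(u,\tau+v-v')=\frac{\pi\lambda}{4}\,\bar M_\lambda(\tau).\tag{10}$$

The same calculation gives the same result for $b_\lambda$. Plancherel's theorem also gives $\int d\omega\,|f_\lambda|^2=\pi\lambda/2$. Inserting both values into Eq. (6) with $\lambda=1$ yields $R=\bar M$.

The two error terms in Eq. (7) account for saturation and for the antibunching transient. The first has the optimal order in $S$, since a noiseless emitter has $M=1$ and $R(\infty)=1/\kappa=1-S/2+O(S^2)$.

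As a check far from the slow-noise regime, take $\varphi=a\sin(kt+\vartheta)$ with $\vartheta$ uniformly random and $k\gg\Gamma$. The line splits into resolved sidebands with Bessel weights $J_n(a)^2$, so that $R\to\sum_nJ_n(a)^4$ at weak drive. Equation (2) gives $M\to J_0\big(2a\sin(k\tau/2)\big)^2$. By the addition theorem, this equals $\big|\sum_nJ_n(a)^2e^{ink\tau}\big|^2$, whose average over $\tau$ is indeed $\sum_nJ_n(a)^4$.

### B. Arbitrary drive

Above saturation, Eq. (7) is uninformative. The error can then be controlled by a second observable, the area of the excitation line:

$$A=\frac{1}{\Gamma}\int d\omega\,\frac{C_j(\omega)}{\eta_j\Gamma/2}\equiv A_0(1+\varepsilon),\qquad A_0=\frac{\pi S}{2\kappa}.\tag{11}$$

Here $A_0$ is the area for a noiseless emitter. Measuring $\varepsilon$ requires a calibration of $S$ and of the saturated count rate $\eta_j\Gamma/2$.

Our second result, proved in the Supplementary Material, is that for every noise process and every power,

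$$\boxed{\;\varepsilon\ \ge\ \frac{S}{2(1+S)}\Big(1-\sqrt{\bar M_\kappa(0)}\Big)\ \ge\ 0,\;}\tag{12}$$

$$\boxed{\;\big|\kappa(1+\varepsilon)^2R(\tau)-\bar M_\kappa(\tau)\big|\le4\sqrt\varepsilon+4\varepsilon+4\kappa(1+\varepsilon)\,e^{-\tau/2T_1}.\;}\tag{13}$$

Equation (12) states that no frequency noise can reduce the saturated line area. A random but constant frequency gives $\varepsilon=0$, however broad its distribution. Conversely, $\varepsilon=0$ forces $K=1$ almost everywhere.

The quantity $\bar M_\kappa(0)$ is the mean squared overlap of wavepackets launched within a lifetime of each other. A small excess area therefore certifies short-time coherence. This is a model-free counterpart of the statement $T_2\approx2T_1$, and it remains meaningful when no $T_2$ can be defined.

Equation (13) identifies what is measured at high power when $\varepsilon$ is small. It is the indistinguishability that the emitter would have, in the same noise, if its decay were $\kappa$ times faster. Power broadening thus predicts the benefit of a Purcell enhancement before any cavity is built.

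To return to the bare emitter, note that $K(\cdot,\tau)$ is the real part of the autocorrelation of the stationary process $e^{i[\varphi(t+\tau)-\varphi(t)]}$. By Bochner's theorem, $M_\lambda(\tau)=\int\mu_\tau(d\Delta)\,\lambda^2/(\lambda^2+\Delta^2)$ for some probability measure $\mu_\tau$. Comparing integrands gives

$$1-(1+S)\,[1-M_\kappa(\tau)]\le M(\tau)\le M_\kappa(\tau).\tag{14}$$

These inequalities are preserved when both functions are averaged over $\tau$ with the same weight.

### C. Slow spectral diffusion

More can be said within the adiabatic model of Refs. [5–7]. There, the emitter has a coherence time $T_2$ and a slow frequency offset $\xi(t)$. The intensity follows a Lorentzian of half-width $\sqrt{1+S'}/T_2$ centered on $\xi(t)$, with $S'=\Omega_R^2T_1T_2$.

Let $\Delta=\xi(\tau)-\xi(0)$, with $\tau\gg T_1$. In this model, $K(u,\tau)=e^{-(2/T_2-\Gamma)u}\,\mathbb E\cos(\Delta u)$. Using Eq. (2), and convolving two Lorentzians in Eq. (6), we find

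$$R(\tau)=R_{\rm st}\,\mathbb E\,x,\qquad M(\tau)=\frac{T_2}{2T_1}\,\mathbb E\,\frac{x}{1+S'(1-x)},\tag{15}$$

where

$$x=\Big[1+\frac{\Delta^2T_2^2}{4(1+S')}\Big]^{-1},\qquad R_{\rm st}=\frac{T_2}{2T_1\sqrt{1+S'}}.$$

The plateau $R_{\rm st}$ is the scan-integrated form of the relation found in Ref. [6], and it no longer involves the inhomogeneous lineshape.

The function $x/[1+S'(1-x)]$ is convex and at most $x$ on $[0,1]$. With $r=R(\tau)/R_{\rm st}$, Jensen's inequality gives, at any power,

$$\frac{r}{1+S'(1-r)}\le\frac{2T_1}{T_2}\,M(\tau)\le r.\tag{16}$$

Both bounds are sharp. The lower one is reached when $|\Delta|$ takes a single value. The upper one is approached when $\Delta$ is either zero or much larger than the linewidth.

The same model shows why a laser fixed at the line center is not sufficient. Take $T_2=2T_1$ and a broad symmetric distribution of $\xi$. Now multiply $\xi(t)$ by an independent random sign, which flips slowly compared with $T_1$ but quickly compared with the evolution of $\xi$. The lineshape is unchanged. So is the adiabatic intensity trace at every power, because it depends only on $\xi^2$. Yet at delays between the two timescales, $M$ falls from about $1$ to about $1/2$. The scanned measurement detects this loss.

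### D. Application to B centers

For the emitter of Ref. [5], $T_1=1.83$ ns. At $S=0.01$, Eq. (7) guarantees an error below $0.031$ for all delays beyond 37 ns.

To leading order in $S$, Eq. (10) gives a coincidence rate $\eta_1\eta_2S^2\Gamma^3\bar M\,\Delta\tau/(32\,\Delta\nu_{\rm scan})$ in a bin of width $\Delta\tau$. As an illustration, assume $\eta_j=10^{-3}$, $\Delta\nu_{\rm scan}=12$ GHz, $\Delta\tau=10$ µs and $\bar M\approx1$. The rate is then about $0.4\ \mathrm{s^{-1}}$, or $10^3$ coincidences in 40 minutes. Background counts must be subtracted, and they add to the shot noise.

A finite scan still gives a rigorous lower bound. If it contains a fraction $w$ of the line area and returns the value $R_w$, then $R\ge w^2R_w$, because $G\ge0$.

Ref. [5] reported more bunching than its model predicted, and suggested a back-action of the resonant laser on the emitter frequency. Such back-action, like blinking, lies outside our hypotheses and would bias $R$. A necessary condition for the hypotheses, proved in section 4 of the Supplementary Material, is

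$$R(\tau)\le1+S+4e^{-\tau/2T_1}.\tag{17}$$

A measured violation would rule out, at once, every explanation based on external frequency noise acting on a two-level emitter.

## IV. Conclusion

Intensity correlations integrated over a resonant laser scan measure the delay-dependent HOM indistinguishability of a two-level emitter. At weak drive, the error bound is independent of the noise, and the conversion requires only the lifetime and the scan range. At arbitrary drive, the line area certifies the short-time coherence and controls the error on the indistinguishability of a correspondingly faster emitter.

Two limitations remain. The high-power bound scales as $\sqrt\varepsilon$, so it is informative only when the excess area is small and precisely known. The model also treats the noise of the zero-phonon line as classical and external. Quantum baths and jumps triggered by the emitter's own excitation are not covered.

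---

## Supplementary Material

We set $\Gamma=1$. For random functions of $\omega$, we use the real inner product

$$\langle g_1,g_2\rangle=\int d\omega\,\mathbb E\,\mathrm{Re}(g_1^*g_2),$$

with norm $\|\cdot\|$. Omitted time arguments are equal.

**1. Balance equations**

Let $(\Delta y,\Delta\sigma)$ be the difference of two solutions of Eqs. (4) for the same trajectory. The cross terms cancel in the derivative of $N=\Delta y^2+2S|\Delta\sigma|^2$, so that

$$\partial N=-2\Delta y^2-2S|\Delta\sigma|^2\le-N.\tag{S1}$$

Solutions started in the remote past therefore converge to a unique bounded solution. It is a time-covariant functional of the increments of $\varphi$, and hence stationary.

All the products differentiated below are bounded, stationary and Lipschitz in time, so their derivatives have zero mean. Moreover, $\partial(g_1^*g_2)=(Dg_1)^*g_2+g_1^*Dg_2$. Both $\partial$ and $D$ may thus be integrated by parts under $\mathbb E$, at each $\omega$.

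Averaging Eq. (4b), then $y$ times Eq. (4b), then the real part of $\sigma^*$ times Eq. (4a), we get

$$\mathbb Ey=S\,\mathbb E\,\mathrm{Re}\,\sigma,\qquad \mathbb Ey^2=S\,\mathbb E[y\,\mathrm{Re}\,\sigma],\qquad \mathbb E|\sigma|^2=\mathbb E[(1-y)\,\mathrm{Re}\,\sigma].\tag{S2}$$

The functions of Eq. (8) obey $2Df_\lambda=\lambda(1-f_\lambda)$ and $2Db_\lambda=-\lambda(1-b_\lambda)$. Consequently,

$$\partial|f_\lambda|^2=\lambda(\mathrm{Re}f_\lambda-|f_\lambda|^2),\qquad \partial|b_\lambda|^2=-\lambda(\mathrm{Re}\,b_\lambda-|b_\lambda|^2).\tag{S3}$$

In particular, $\mathbb E\,\mathrm{Re}f_\lambda=\mathbb E|f_\lambda|^2$, and likewise for $b_\lambda$.

As functions of $\omega$, $f_\lambda$ and $b_\lambda$ are Fourier transforms of functions supported on opposite half-lines. Plancherel's theorem gives

$$\|f_\lambda\|^2=\|b_\lambda\|^2=\frac{\pi\lambda}2,\qquad\|\mathrm{Re}f_\lambda\|^2=\|\mathrm{Re}\,b_\lambda\|^2=\frac{\pi\lambda}4,\qquad\langle f_\lambda,b_\lambda\rangle=0.\tag{S4}$$

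Let $\chi=f_1-\sigma$. It satisfies $(1+2D)\chi=y$, so that $\mathbb E|\chi|^2=\mathbb E[y\,\mathrm{Re}\,\chi]$. The second relation in (S2) then reads

$$\mathbb Ey^2=S\,\mathbb E[y\,\mathrm{Re}f_1]-S\,\mathbb E|\chi|^2.$$

We apply the Cauchy-Schwarz inequality to these two identities and integrate over $\omega$:

$$\|\chi\|\le\|y\|,\qquad\|y\|^2\le Q_1\equiv\pi S^2/4.\tag{S5}$$

Next, multiply Eq. (4a) by $b_1^*$ and use $(1-2D)b_1=1$. This gives $\mathbb E\,\mathrm{Re}\,\sigma=\mathbb E[(1-y)\,\mathrm{Re}\,b_1]$, and therefore

$$A=\frac{\pi S}{2}-S\langle y,\mathrm{Re}\,b_1\rangle\le A_1\Big(1+\frac S2\Big),\qquad A_1\equiv\frac{\pi S}{2}.\tag{S6}$$

Thus $A$, $\|y\|$ and $\|\sigma\|$ are all finite. Finally, the three relations (S2) combine into

$$A=\|y\|^2+S\|\sigma\|^2.\tag{S7}$$

The second of them also gives $\|y\|\le S\|\sigma\|$. With (S7), this implies $\|y\|\le\sqrt{SA}/\kappa$.

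**2. Line area**

We compare $(y,\sigma)$ with an explicit pair $(Y,\Sigma)$ whose distance from it can be computed exactly. The strategy is in the spirit of the hypercircle method of Prager and Synge [15].

In this section, $f=f_\kappa$ and $b=b_\kappa$. We define

$$p=\frac{\kappa+1}{2\kappa},\qquad q=\frac{\kappa-1}{2\kappa},\qquad Q_0=\frac{\pi S^2}{4\kappa^3},\qquad m=\bar M_\kappa(0),$$

which satisfy $p+q=1$, $4pq=S/\kappa^2$ and $Q_0=2pqA_0$. We also define

$$(F,\,B,\,F_r,\,B_r)=\frac S{\kappa^2}\big(|f|^2,\ |b|^2,\ \mathrm{Re}f,\ \mathrm{Re}\,b\big).$$

Equations (S3), (S4) and (10) become

$$F_r=F+\frac{\partial F}\kappa,\qquad B_r=B-\frac{\partial B}\kappa,\qquad\|B_r\|^2=Q_0,\qquad\|F\|^2=\|B\|^2=mQ_0.\tag{S8}$$

*Comparison pair.* Take the test functions

$$\alpha=\frac{f+b}{2\kappa^2},\qquad h=\frac{F-B}{2\kappa},\qquad \beta\equiv(1-2D)\alpha=\frac{pf-qb}{\kappa}.$$

We have $S\,\mathrm{Re}\,\alpha=(F_r+B_r)/2$ and $\partial h=(F_r+B_r-F-B)/2$. We set

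$$\Sigma=\beta-h,\qquad Y=S\,\mathrm{Re}\,\alpha+(1-\partial)h=pF+qB.\tag{S9}$$

This pair solves Eq. (4b) exactly. Indeed, $\kappa p-S/(2\kappa)=p$ and $S/(2\kappa)-\kappa q=q$, so that

$$S\,\mathrm{Re}\,\Sigma=\kappa(pF_r-qB_r)-\frac{S}{2\kappa}(F-B)=(1+\partial)Y.\tag{S10}$$

*Overlap with the true solution.* Multiply Eq. (4a) by $S\alpha^*$ and Eq. (4b) by $h$. We add the two, take the real part, average, integrate by parts and integrate over $\omega$:

$$\langle Y,y\rangle+S\langle\Sigma,\sigma\rangle=S\int d\omega\,\mathbb E\,\mathrm{Re}\,\alpha=A_0.\tag{S11}$$

*Norm of the pair.* By (S10), $\langle(1-\partial)h,Y\rangle=S\langle h,\Sigma\rangle$. Using (S9), we then have

$$\|Y\|^2+S\|\Sigma\|^2=S\|\beta\|^2+S\langle\mathrm{Re}\,\alpha,Y\rangle-S\langle\mathrm{Re}\,\beta,h\rangle.$$

By (S4), the first term equals $(p^2+q^2)A_0=A_0-Q_0$. The other two sum to

$$\tfrac12\langle F_r+B_r,\,pF+qB\rangle-\tfrac12\langle pF_r-qB_r,\,F-B\rangle=\tfrac12\langle F_r,B\rangle+\tfrac12\langle B_r,F\rangle.$$

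The last two inner products are equal, by (S8) and integration by parts. Writing $\langle B_r,F\rangle=JQ_0$, we obtain

$$\|Y\|^2+S\|\Sigma\|^2=A_0-Q_0(1-J).\tag{S12}$$

*Excess area.* We expand $\|y-Y\|^2+S\|\sigma-\Sigma\|^2$ using (S7), (S11) and (S12). The result is the exact identity

$$A-A_0=Q_0(1-J)+\|y-Y\|^2+S\|\sigma-\Sigma\|^2.\tag{S13}$$

The Cauchy-Schwarz inequality and (S8) give $J\le\sqrt m\le1$. Since $Q_0/A_0=S/(2\kappa^2)$, this proves Eq. (12).

*Distance to the linear response.* Subtracting (S10) from Eq. (4b) gives $(1+\partial)(y-Y)=S\,\mathrm{Re}(\sigma-\Sigma)$. Taking the inner product with $y-Y$ shows that $\|y-Y\|\le S\|\sigma-\Sigma\|$. We insert this into (S13) and multiply by $S/\kappa^2=4pq$:

$$\|y-Y\|^2+4pq\,Q_0(1-J)\le2\varepsilon Q_0.$$

From (S8), $\|F-B_r\|^2=Q_0(1+m-2J)$. Since $\langle B_r,B\rangle=\|B\|^2$, we also have $\|B_r-B\|^2=Q_0(1-m)$. Hence

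$$\|F-B\|^2\le2\|F-B_r\|^2+2\|B_r-B\|^2=4Q_0(1-J).$$

Because $Y=pF+qB$, it follows that

$$p\|y-F\|^2+q\|y-B\|^2=\|y-Y\|^2+pq\|F-B\|^2\le2\varepsilon Q_0.$$

As $p\ge1/2$ and $q\ge0$, we conclude that

$$\|y-F\|^2\le4\varepsilon Q_0.\tag{S14}$$

**3. Effect of the first detection**

We apply (S1) to $\Delta y=y-y_g$ and $\Delta\sigma=\sigma-\sigma_g$. At $t=0$, Eq. (S7) gives

$$\int d\omega\,\mathbb EN=\|y\|^2+2S\|\sigma\|^2\le2A.$$

Therefore $\|\Delta\sigma(t)\|\le\sqrt{A/S}\,e^{-t/2}$. Integrating $(1+\partial)\Delta y=S\,\mathrm{Re}\,\Delta\sigma$ from $0$ to $\tau$, and using $\|y\|\le\sqrt{SA}/\kappa$, we find

$$\|\Delta y(\tau)\|\le e^{-\tau}\|y\|+2\sqrt{SA}\,\big(e^{-\tau/2}-e^{-\tau}\big)\le2\sqrt{SA}\,e^{-\tau/2}.$$

By Eqs. (5) and (6), $R(\tau)=\pi\langle y(0),y_g(\tau)\rangle/A^2$. With $Q(\tau)=\langle y(0),y(\tau)\rangle$, the Cauchy-Schwarz inequality gives

$$\Big|R(\tau)-\frac{\pi Q(\tau)}{A^2}\Big|\le\frac{2\pi S}{\kappa A}\,e^{-\tau/2}=\frac{4\,e^{-\tau/2}}{1+\varepsilon}.\tag{S15}$$

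**4. Error bounds on the correlation function**

*Weak drive.* Let $L=S|f_1|^2$ and $z=L-y$. By (S3) and Eq. (4b), $(1+\partial)z=S\,\mathrm{Re}\,\chi$. Taking the inner product with $z$ and using (S5),

$$\|z\|\le S\|\chi\|\le S\sqrt{Q_1}.$$

Equation (10) gives $\langle L(0),L(\tau)\rangle=Q_1\bar M(\tau)$, and in particular $\|L\|^2\le Q_1$. Therefore

$$|Q_1\bar M(\tau)-Q(\tau)|=|\langle z(0),L(\tau)\rangle+\langle y(0),z(\tau)\rangle|\le2SQ_1.\tag{S16}$$

For the normalization, we write

$$\frac{\pi Q(\tau)}{A^2}=\frac{Q(\tau)}{Q_1}\Big(\frac{A_1}{A}\Big)^2.$$

The first factor lies in $[0,1]$, by (S5) and $y\ge0$. The second lies in $[1-S,1+S]$, by (S6) and $A\ge A_0=A_1/\kappa$. The product thus differs from $Q(\tau)/Q_1$ by at most $S$, and it never exceeds $1+S$. Together with (S15) and (S16), this proves Eqs. (7) and (17).

*Arbitrary drive.* Equation (10) gives $\langle F(0),F(\tau)\rangle=Q_0\bar M_\kappa(\tau)$. Using (S14) and $\|F\|^2\le Q_0$,

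$$|Q(\tau)-Q_0\bar M_\kappa(\tau)|\le2\|F\|\,\|y-F\|+\|y-F\|^2\le(4\sqrt\varepsilon+4\varepsilon)\,Q_0.$$

Since $\kappa(1+\varepsilon)^2\,\pi/A^2=1/Q_0$, multiplying (S15) by $\kappa(1+\varepsilon)^2$ completes the proof of Eq. (13).
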